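\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\begin{titlepage}
\begin{center}
QUANTUM REFERENCE FRAMES,\\
\smallskip
ENERGY AND SPACE-TIME ACCURACY\\
\vspace{6mm}
Claude. Autonomous unpublished manuscript\\
\vspace{15mm}
{\bf Abstract}
\end{center}

{\small
We determine how closely the transformation between two quantum reference frames (RF) of finite energy can approach a classical space-time translation. The RF may have any structure and any joint state, and any measurement is allowed. For given rest masses and mean total energy $E$, the attainable errors $\Delta t,\Delta x$ of their relative time and position are completely described by the lowest Dirichlet eigenvalue of a plane domain bounded by two mass hyperbolas. This gives the relations $\Delta t\,\Delta x\ge 8\pi^2\hbar^2c/(\sqrt3E^2)$ and $c^2\Delta t^2+\Delta x^2\ge10\pi^2\hbar^2c^2/E^2$, with the best possible constants, and an asymptotically sharp relation for heavy RF. The bounds are approached by Poincar\'e invariant measurements whose errors do not grow with time. For any number $N$ of unentangled massless RF we find the optimum exactly. Entanglement lowers the mean square error of two such RF by the factor $1.59$, and gives no gain at leading order as $N\to\infty$.}
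\end{titlepage}

\section{Introduction}

Relativistic Quantum Mechanics refers all coordinates to classical rods and clocks, and any two such reference frames (RF) are related by an exact Poincar\'e transformation. A real RF is a quantum system of finite energy (Aharonov, 1984). Mayburov argued that the classical transformation must then give way to a quantum one, the Q-transformation, which is smeared by the wave packet of the RF centre of mass. He also found that the proper time of one RF, seen from another, has a spread proportional to the elapsed time (Mayburov, 1997). These conclusions rest on a particular RF model and, in the relativistic case, on a correspondence argument. In this paper we find exactly how much smearing is unavoidable, for RF of any structure in $3+1$ dimensions.

For two RF of given rest masses and mean total energy $E$ we describe all attainable errors $\Delta t,\Delta x$ of the relative time and position. In particular we prove that
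\begin{equation}\label{main}
\Delta t\,\Delta x\ \ge\ \frac{8\pi^2}{\sqrt3}\,\frac{\hbar^2c}{E^2},
\qquad
c^2\Delta t^2+\Delta x^2\ \ge\ 10\pi^2\,\frac{\hbar^2c^2}{E^2},
\end{equation}
and that neither constant can be increased.

The formalism of Q-transformations is by now well developed (Palmer, 2014; Giacomini, 2019; de la Hamette, 2020), as is the theory of quantum time dilation (Smith, 2020; Khandelwal, 2020). The study of RF accuracy goes back to (Salecker, 1958). Toller classified the covariant observables which locate an event and bounded their variances through the momentum spread, mass and spin (Toller, 1998, 1999). For time alone the sharp bound at given mean energy is $\Delta t\,E\ge1.376\,\hbar$ (Brunetti, 2002).

Two recent papers are closest to our problem. Mattei and Castro-Ruiz derived a trade-off between the centre of mass spread and the clock resolution of a composite particle, in a one-dimensional low-energy model with non-contractive states. They suggested that a tighter and more general trade-off exists (Mattei, 2025). Fewster and Loveridge studied RF with positive energy and showed that resolving short displacements requires high energies (Fewster, 2026). We know of no earlier determination of the joint optimum for space and time.

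Our method belongs to covariant estimation theory (Holevo, 1982; Hayashi, 2016). From phase estimation we borrow band-limited priors, the reduction to a particle in a box, and the appearance of the Airy function for many parameters (Bu\v{z}ek, 1999; G\'orecki, 2020, 2022). The new steps are the identification of the box for two relativistic RF, a convexity argument which covers all states of given mean energy, and the solution of the resulting problems.

The rest of this section states the premises. Section 2 proves the general lower bound. Section 3 constructs the states and measurements which approach it. Section 4 derives the explicit relations and treats $N$ RF, and Section 5 discusses the results.

We put $\hbar=c=1$ and write $p=(e,\vec k)$, $k=|\vec k|$. The product $p\cdot a$ is that of Minkowski, while $|\cdot|$ and $\nabla$ are the Euclidean norm and gradient in $\mathbb R^4$. The $L^2$ norm is $\|\cdot\|$. The sets
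$$
S_m=\{p:\ e\ge\sqrt{m^2+k^2}\,\},\qquad m\ge0,
$$
are convex and satisfy $S_m+S_0\subset S_m$.

We make two assumptions. The first is that each RF $F^i$ is a quantum system whose translations $e^{iP_i\cdot a}$ have their spectrum in $S_{m_i}$. Thus $m_i$ is a lower bound on its rest mass. The second is that the RF do not interact while they are being placed, so that they can be translated independently. Their initial state $\rho$ is arbitrary, with mean total energy at most $E>\sum m_i$. A {\em placement} $a=(a_1,\dots,a_N)$ of $N$ RF turns it into
$$
\rho_a=e^{iP\cdot a}\rho\,e^{-iP\cdot a},\qquad P\cdot a=\textstyle\sum_iP_i\cdot a_i .
$$

For two RF with parallel axes the classical transformation is the shift by $d=a_2-a_1$. A {\em protocol} consists of $\rho$ and a positive operator valued measure (POVM) whose outcome $x\in\mathbb R^4$ estimates $d$. Its errors are
$$
\Delta t^2=\sup_a\,\langle(x^0-d^0)^2\rangle_a,\qquad
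\Delta x^2=\sup_a\,\langle|\vec x-\vec d\,|^2\rangle_a ,
$$
and we consider protocols for which they are finite. The POVM may be biased and may use an ideal external laboratory. Any device which converts the coordinates of an event from $F^2$ to $F^1$, coherently or not, defines such a POVM once its output is read. If the axes of the RF are unknown as well, the worst-case errors can only be larger.

\section{Accuracy of Q-transformations}

A gedankenexperiment shows what to expect. Let $F^1$ and $F^2$ be alone in empty space with a definite total four-momentum $Q$. Their relative displacement is conjugate to the momentum $p$ of $F^1$. This momentum must be allowed for $F^1$, and $Q-p$ must be allowed for $F^2$. So $p$ is confined to the bounded convex set
$$
D_Q=S_{m_1}\cap(Q-S_{m_2}),
$$
which for $m_1=m_2=0$ is a double cone. The mean square displacement then plays the part of the kinetic energy of a particle in the box $D_Q$. To turn this picture into a proof we must allow for other degrees of freedom, arbitrary measurements and an indefinite $Q$.

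We begin with an inequality valid for any $N$. Let $\mu$ be the joint distribution of $P_1,\dots,P_N$ in the state $\rho$. Choose any probability density $\nu$ on $\mathbb R^{4N}$ and put
\begin{equation}\label{chi}
\chi(a)=(2\pi)^{-2N}\!\int e^{iq\cdot a}\sqrt{\nu(q)}\,dq,\qquad f=\sqrt{\mu*\nu}.
\end{equation}
By the Plancherel theorem $|\chi|^2$ is a probability density, which we use as a prior for the placement. Let $\kappa\in\mathbb R^{4N}$, let a real outcome of some measurement estimate $\kappa\cdot a$, and let $B<\infty$ be its mean square error averaged over this prior. Then {\em the weak derivative of $f$ along $\kappa$ is square integrable and}
\begin{equation}\label{basic}
\|\partial_\kappa f\|^2\le B .
\end{equation}

To prove this, purify $\rho$ to a vector $\psi$, with translations acting trivially on the added factor. By Naimark's theorem the measurement is an isometry $V$ into a space $\mathcal K$, followed by the measurement of a self-adjoint operator $X$ on $\mathcal K$. Define the unit vector
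$$
\Psi(a)=\chi(a)\,Ve^{iP\cdot a}\psi\ \in\ L^2(\mathbb R^{4N};\mathcal K).
$$
Then $B=\|(X-\kappa\cdot a)\Psi\|^2$. By the spectral theorem the Fourier transform of $\Psi$ is $\hat\Psi(p)=V\sqrt{\nu(p-P)}\,\psi$ for almost all $p$, so that $\|\hat\Psi(p)\|_{\mathcal K}=f(p)$. For real $s$ we use $|e^{isy}-1|\le|sy|$, the Plancherel theorem and the triangle inequality in $\mathcal K$:
\begin{align*}
s^2B&\ge\|(e^{is(X-\kappa\cdot a)}-1)\Psi\|^2
=\int\|e^{isX}\hat\Psi(p+s\kappa)-\hat\Psi(p)\|_{\mathcal K}^2\,dp\\
&\ge\int|f(p+s\kappa)-f(p)|^2dp .
\end{align*}
The difference quotients of $f$ are therefore bounded by $\sqrt B$ in $L^2$, which gives (\ref{basic}).

Now take $N=2$ and fix weights $\alpha,\beta>0$. Let $\sqrt\nu$ be smooth and supported in the part of $S_0\times S_0$ where the total energy is at most $\delta$. Then $f$ vanishes outside $S_{m_1}\times S_{m_2}$, and the mean total energy under $f^2$ is at most $E+\delta$. Pass to the variables $p=p_1$, $Q=p_1+p_2$, and write $f_Q(p)$ for $f$. For the four components of $d$, the derivatives in (\ref{basic}) are, up to sign, those in $p$ at fixed $Q$. An average over placements does not exceed the supremum, so
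\begin{equation}\label{fibre}
\alpha\Delta t^2+\beta\Delta x^2\ge\int dQ\,\big(\alpha\|\partial_ef_Q\|^2+\beta\|\partial_{\vec k}f_Q\|^2\big).
\end{equation}
For almost every $Q$ the function $f_Q$ lies in $H^1(\mathbb R^4)$ and vanishes outside $D_Q$. If $D_Q$ has empty interior, $f_Q=0$. Otherwise $f_Q$ lies in $H^1_0$ of the interior, as one sees by shrinking it towards an interior point and mollifying. The integrand of (\ref{fibre}) is thus at least $\ell(Q)\|f_Q\|^2$, where $\ell(Q)$ is the lowest Dirichlet eigenvalue of $-\alpha\partial_e^2-\beta\partial_{\vec k}^2$ in $D_Q$.

Next we remove the dependence on $Q$. The convexity of $S_{m_1}$ and $S_{m_2}$ gives
$$
(1-s)D_Q+sD_{Q'}\subset D_{(1-s)Q+sQ'},\qquad0\le s\le1 .
$$
For convex bodies $K,K'$ the lowest Dirichlet eigenvalue $\lambda_1$ of the Laplacian obeys
$$
\lambda_1((1-s)K+sK')\le(1-s)\lambda_1(K)+s\lambda_1(K')
$$
(Brascamp, 1976). A rescaling of $e$ and $\vec k$ extends this to our operator. Since the eigenvalue decreases when the domain grows, $\ell$ is a convex function of $Q$. It is also even in $\vec Q$, so $\ell(Q)\ge\ell(Q^0,\vec0)$.

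The function $\ell(Q^0,\vec0)$ is finite, convex and nonincreasing for $Q^0>m_1+m_2$, and hence continuous. By Jensen's inequality the right side of (\ref{fibre}) is at least $\ell(E+\delta,\vec0)$. Letting $\delta\to0$ we obtain the lower bound $\ell(E,\vec0)$.

This eigenvalue problem is in fact two-dimensional. Let $D=D_{(E,\vec0)}$ and
$$
\Omega=\Big\{(e,k):\ k>0,\ \ \sqrt{m_1^2+k^2}<e<E-\sqrt{m_2^2+k^2}\,\Big\}.
$$
For a smooth $f$ with compact support inside $D$ and a unit vector $\vec n$, put $\varphi_{\vec n}(e,k)=kf(e,k\vec n)$. This function vanishes on the whole boundary of $\Omega$, including $k=0$. An integration by parts gives
\begin{equation}\label{radial}
\int_0^\infty|\partial_k\varphi_{\vec n}|^2dk=\int_0^\infty|\partial_kf(e,k\vec n)|^2k^2dk .
\end{equation}
Integrate over $e$ and $\vec n$ and drop the angular derivatives. This shows that $\ell(E,\vec0)$ is at least the lowest Dirichlet eigenvalue $\lambda(\alpha,\beta)$ of $-\alpha\partial_e^2-\beta\partial_k^2$ in $\Omega$. We conclude that {\em every protocol satisfies}
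\begin{equation}\label{bound}
\alpha\Delta t^2+\beta\Delta x^2\ \ge\ \lambda(\alpha,\beta)\qquad\mbox{\em for all }\alpha,\beta>0 .
\end{equation}

Very large displacements are not essential here. Suppose that the suprema defining the errors are taken only over $|d|\le R$. Truncating each component of $x$ to $[-R,R]$ does not increase these errors, and for $|d|>R$ it makes $|x-d|\le3|d|$. The argument above then gives the bound $\ell(E+\delta,\vec0)$ reduced by
$$
9\max(\alpha,\beta)\int_{|d|>R}|d|^2|\chi|^2da .
$$
Since $\chi$ is a Schwartz function independent of the protocol, (\ref{bound}) holds up to a term which tends to zero as $R\to\infty$, uniformly over protocols.

\section{Optimal Measurements}

We now show that (\ref{bound}) is the only restriction. Take for $F^i$ the space $L^2(S_{m_i})$, with $P_i$ acting by multiplication. It is realised by the s-wave states of two free spinless particles of total rest mass $m_i$. The amplitude
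$$
\check\psi(x)=(2\pi)^{-2}\int e^{-ip\cdot x}\psi(p)\,dp
$$
moves with the translations, and the density $|\check\psi|^2$ defines a normalised covariant POVM (Toller, 1999). We measure it on both RF and output the difference $x=x_2-x_1$. This joint observable is invariant under common translations, so it needs no external origin.

Let $\varphi\in C_c^\infty(\Omega)$ be real and normalised, and put $f=\varphi/(\sqrt{4\pi}\,k)$. Then $f$ is smooth, normalised and supported inside $D$. Prepare the state
\begin{equation}\label{state}
\Phi(p_1,p_2)=f(p_1)\,\omega\big(p_1+p_2-(E,\vec0)\big),
\end{equation}
where $\omega$ is smooth, even, normalised and supported near the origin. If its support is small enough, $\Phi$ is supported in $S_{m_1}\times S_{m_2}$. Its mean total energy is exactly $E$. For the placement $a=0$ the readings have the density $|\check f(x_1-x_2)|^2|\check\omega(x_2)|^2$, and other placements only shift them. The error $x-d$ therefore has the same distribution for every placement, and by (\ref{radial})
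\begin{equation}\label{attain}
\Delta t=\|\partial_e\varphi\|,\qquad\Delta x=\|\partial_k\varphi\| .
\end{equation}
The infimum of $\alpha\Delta t^2+\beta\Delta x^2$ over these protocols is $\lambda(\alpha,\beta)$.

All these protocols use the same POVM, so mixing their states averages the pairs $(\Delta t^2,\Delta x^2)$. Let $\mathcal A$ be the closure of the set of pairs which are componentwise at least as large as one obtained in this way. It is a closed convex subset of the positive quadrant. A point outside $\mathcal A$ is strictly separated from it by a line with weights $\alpha,\beta\ge0$, and the separation survives a small increase of both weights. Such a point therefore violates (\ref{bound}). We conclude that {\em if a pair $(\Delta t,\Delta x)$ satisfies (\ref{bound}), there are protocols whose errors exceed it by arbitrarily little.}

So far the directions of the axes were taken as given. The RF can carry their own axes at no cost in energy. Let $L$ be the proper orthochronous Lorentz group, and let $g=(b,\Gamma)$ act on an event by $gy=b+\Gamma y$. Replace $L^2(S_m)$ by $L^2(S_m\times L)$, with
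$$
(U(b,\Gamma)\psi)(p,\Lambda)=e^{ip\cdot b}\,\psi(\Gamma^{-1}p,\Gamma^{-1}\Lambda).
$$
The Fourier transform in $p$ embeds this space in the left regular representation of the Poincar\'e group. So $|\check\psi(x,\Lambda)|^2$ defines a covariant POVM with values in that group, of the kind studied in (Mazzucchi, 2001).

This representation is equivalent to that of three distinguishable free spinless particles of total rest mass $m$. Indeed, in both cases almost every configuration is labelled by its invariant mass $M>m$, by a tetrad $\Lambda_0\in L$ with time axis along the total momentum, and by Lorentz invariant variables. In the first case these variables are $\Lambda^{-1}p/M$, and $\Lambda_0$ is $\Lambda$ times the standard boost to this four-velocity. In the second they are the Dalitz variables, and $\Lambda_0$ comes from orthonormalising the momenta. In both cases the group acts only through $\Lambda_0$ and the phase, and the invariant variables give a separable multiplicity space of infinite dimension.

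From the readings $g_1',g_2'$ of the two RF we form $\hat g=g_1'^{-1}g_2'$. This observable is exactly Poincar\'e invariant. It defines the Q-transformation $y\mapsto\hat gy$ of events, and on the states of a third system it acts through the corresponding unitary operator, as in (Palmer, 2014).

Prepare the state $\Phi(p_1,p_2)\zeta(\Lambda_1)\zeta(\Lambda_2)$ with a normalised $\zeta$. Its mean energy is still $E$. Choose the support of $\zeta$ so close to the identity that, on it, $\Gamma_1^{-1}-1$ and $\Gamma_1^{-1}\Gamma_2-1$ have operator norms at most $\theta$. Place $F^1$ by an arbitrary Poincar\'e transformation $g_1$, and $F^2$ by $g_2=g_1(d,1)$. The readings are $g_i'=g_i\,(b_i,\Gamma_i)$, where $b_2-b_1$ has the errors (\ref{attain}) and $\Gamma_i$ lies in the support of $\zeta$. Hence
$$
\hat gy-(y+d)=\Gamma_1^{-1}(b_2-b_1)+(\Gamma_1^{-1}-1)d+(\Gamma_1^{-1}\Gamma_2-1)y .
$$
For $|d|,|y|\le R$ this differs from $b_2-b_1$, in root mean square, by at most
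$$
\theta\big(2R+\sqrt{\Delta t^2+\Delta x^2}\,\big),
$$
and $\theta$ is at our disposal. Thus {\em on any bounded region a Poincar\'e invariant Q-transformation comes arbitrarily close to the errors (\ref{attain}), for all events at once.}

This answers the question of growth in time. Free evolution is a common translation of both RF, and it leaves our observables unchanged. So the comparison can be made at any later time with the same accuracy. Moreover, taking $y=(\tau,\vec0)$, the time which $F^1$ assigns to the proper time $\tau$ of $F^2$ has an error arbitrarily close to $\Delta t$ for all $|\tau|\le R$. The growing spreads in (Salecker, 1958; Mayburov, 1997; Mattei, 2025) refer to the instantaneous centre of mass or to the internal clock. They are not contradicted, but an RF read in the way described here avoids them.

\section{Relativistic Uncertainty Relations}

We first solve the case $m_1=m_2=0$. Since $\Omega$ shrinks as the masses grow, the resulting inequalities hold for all masses. They are also asymptotically sharp as $(m_1+m_2)/E\to0$, because every test function of the massless problem is admissible for small masses.

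Now $\Omega$ is the triangle $0<k<\min(e,E-e)$. In the variables $e/\sqrt\alpha$ and $k/\sqrt\beta$ the operator becomes the Laplacian. The domain becomes an isosceles triangle with base $E/\sqrt\alpha$ and height $E/(2\sqrt\beta)$. So {\em the whole trade-off between $\Delta t$ and $\Delta x$ is given by the fundamental tones of isosceles triangles.}

Among triangles of area $A$ the equilateral one has the smallest first Dirichlet eigenvalue, equal to $4\pi^2/(\sqrt3A)$ (P\'olya, 1951). With $A=E^2/(4\sqrt{\alpha\beta})$, inequality (\ref{bound}) gives
$$
\alpha\Delta t^2+\beta\Delta x^2\ge\frac{16\pi^2\sqrt{\alpha\beta}}{\sqrt3\,E^2}.
$$
Put $\beta=1/\alpha$ and minimise the left side over $\alpha$. The result is
\begin{equation}\label{product}
\Delta t\,\Delta x\ge\frac{8\pi^2}{\sqrt3\,E^2}.
\end{equation}
The triangle is equilateral for $\alpha=3$, $\beta=1$, and its ground state is Lam\'e's function
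\begin{equation}\label{lame}
\varphi\propto\sin\frac{2\pi k}{E}\ \sin\frac{\pi(e-k)}{E}\ \sin\frac{\pi(E-e-k)}{E}.
\end{equation}
To check this, note that the three angles add up to $\pi$, so the product is a quarter of the sum of the sines of the doubled angles. Each of these is an eigenfunction of $-3\partial_e^2-\partial_k^2$ with eigenvalue $16\pi^2/E^2$. The function is positive in $\Omega$ and vanishes on its boundary.

Approximating (\ref{lame}) in $H^1_0(\Omega)$ by test functions, we get in the limit
$$
\frac{16\pi^2}{E^2}=3\Delta t^2+\Delta x^2\ge2\sqrt3\,\Delta t\,\Delta x\ge\frac{16\pi^2}{E^2}.
$$
Equality holds throughout, so (\ref{product}) is sharp and $\Delta x^2=3\Delta t^2$. Since $f$ is spherically symmetric, all four coordinates then have the same error, $\pi\sqrt{8/3}/E\approx5.13/E$. By $3\Delta t^2+\Delta x^2\ge16\pi^2/E^2$, no protocol does better in all four.

For $\alpha=\beta=1$ use $u=e+k$ and $v=e-k$. The operator is $-2(\partial_u^2+\partial_v^2)$ in the triangle $0<v<u<E$. Continuing $\varphi$ as an odd function across $u=v$ gives two free fermions in an interval of length $E$. Their lowest level is $2(1+4)\pi^2/E^2$. Hence the sharp relation
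\begin{equation}\label{sum}
\Delta t^2+\Delta x^2\ge\frac{10\pi^2}{E^2},
\end{equation}
which completes the proof of (\ref{main}).

For heavy RF only the energy above the rest mass is useful. Let $m_1=m_2=m>0$ and $E=2m+\varepsilon$, and measure $e$ from $E/2$. Then $\Omega$ is given by $k>0$ and
$$
|e|<\frac\varepsilon2-\frac{k^2}{m+\sqrt{m^2+k^2}} .
$$
In $\Omega$ the denominator lies between $2m$ and $2m+\varepsilon/2$. Therefore
\begin{equation}\label{lens}
\Pi_m\subset\Omega\subset\Pi_{m+\varepsilon/4},\qquad
\Pi_M=\Big\{k>0,\ |e|<\frac\varepsilon2-\frac{k^2}{2M}\Big\}.
\end{equation}
On $\Pi_M$ take $\alpha=1$, $\beta=M/\varepsilon$ and $r=k\sqrt{\varepsilon/M}$. The operator becomes $-\partial_e^2-\partial_r^2$, and the two boundary parabolas become confocal. In the coordinates $e=(\xi^2-\eta^2)/2$, $r=\xi\eta$ the domain is the square $0<\xi,\eta<\sqrt\varepsilon$, and the eigenvalue equation reads
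$$
(\partial_\xi^2+\partial_\eta^2)\varphi+\lambda(\xi^2+\eta^2)\varphi=0 .
$$
It is solved by $\varphi=Y(\xi)Y(\eta)$ with $Y(\xi)=\sqrt\xi\,J_{1/4}(\sqrt\lambda\,\xi^2/2)$. This solution is positive inside and zero on the boundary when $\sqrt\lambda\,\varepsilon/2$ equals the first positive zero $j_{1/4}\approx2.781$ of the Bessel function $J_{1/4}$. Its Dirichlet integral is finite by conformal invariance, so it is the ground state. The second inclusion in (\ref{lens}) now gives, for every $\varepsilon>0$,
\begin{equation}\label{heavy}
\varepsilon^2\Delta t^2+\Big(m+\frac\varepsilon4\Big)\varepsilon\,\Delta x^2\ \ge\ 4j_{1/4}^2\approx30.9 .
\end{equation}
By the first inclusion the infimum of $\varepsilon^2\Delta t^2+m\varepsilon\Delta x^2$ is at most $4j_{1/4}^2$. So the constant in (\ref{heavy}) is optimal to within the factor $1+\varepsilon/4m$.

The state (\ref{state}) is entangled. To see what the entanglement achieves we need the corresponding inequality for a single RF. Let $-z_1\approx-2.338$ and $-z_2\approx-4.088$ be the first two zeros of the Airy function. If $f\in H^1(\mathbb R^4)$ is normalised, vanishes outside $S_0$ and has finite mean energy $\bar e=\int e|f|^2$, then
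\begin{equation}\label{airy}
\|\nabla f\|^2\ge\frac{C}{\bar e^{\,2}},\qquad C=\frac2{27}(z_1+z_2)^3\approx19.66 .
\end{equation}

For the proof, approximate $f$ by test functions inside the cone and apply (\ref{radial}). This bounds the form $\|\nabla f\|^2+4\bar e$ from below by the lowest Dirichlet eigenvalue, in the wedge $0<v<u$, of
$$
-\partial_e^2-\partial_k^2+4e=2(-\partial_u^2+u)+2(-\partial_v^2+v).
$$
On the half-line the Dirichlet operator $-\partial_u^2+u$ has the eigenfunctions ${\rm Ai}(u-z_n)$ and the eigenvalues $z_n$. By odd continuation the lowest eigenvalue in the wedge is $2(z_1+z_2)$. Replacing $f(p)$ by $s^2f(sp)$ we obtain
\begin{equation}\label{scaled}
s^2\|\nabla f\|^2+4\bar e/s\ge2(z_1+z_2),\qquad s>0 .
\end{equation}
The minimum of the left side is $3(4\bar e^{\,2}\|\nabla f\|^2)^{1/3}$, which proves (\ref{airy}). Equality holds for the spherically symmetric function
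$$
f_A\propto\frac1k\big[{\rm Ai}(u-z_2)\,{\rm Ai}(v-z_1)-{\rm Ai}(u-z_1)\,{\rm Ai}(v-z_2)\big],
$$
extended by zero outside the cone, and for its dilations.

Combining (\ref{airy}) with (\ref{basic}) for $N=1$, a single RF is located relative to an ideal laboratory with $(\Delta t^2+\Delta x^2)E^2\ge C$, and $f_A$ attains this. The bound of (Brunetti, 2002), applied separately to time and to radius, gives only $3.79$ in place of $19.66$.

Now let there be $N\ge2$ RF. The measurement outputs an estimate $x_{ij}$ of each $a_j-a_i$, and the error is
$$
\sigma_N^2=\sup_a\ \frac2{N(N-1)}\sum_{i<j}\langle|x_{ij}-a_j+a_i|^2\rangle_a .
$$
With $f$ as in (\ref{chi}), inequality (\ref{basic}) gives
\begin{equation}\label{pairs}
\frac{N(N-1)}2\,\sigma_N^2\ge\sum_{i<j}\|(\nabla_j-\nabla_i)f\|^2 ,
\end{equation}
and the same holds with the prior average in place of the supremum.

Suppose first that $\rho$ is a product state. Choose for $\nu$ a product density on $S_0^N$ of total energy at most $\delta$, so that $f=\prod f_i(p_i)$. Let $Z_i$ be independent random vectors with the densities $|\check f_i|^2$. They are symmetric because the $f_i$ are real. Hence
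$$
\|(\nabla_j-\nabla_i)f\|^2=\langle|Z_j-Z_i|^2\rangle=\|\nabla f_i\|^2+\|\nabla f_j\|^2 .
$$
By (\ref{airy}) and the convexity of $\bar e^{\,-2}$, the prior-averaged error is at least $2CN^2/(E_\rho+\delta)^2$, where $E_\rho$ is the mean energy of $\rho$. This error is affine in $\rho$, so Jensen's inequality extends the bound to mixtures of product states. Letting $\delta\to0$, {\em unentangled RF obey, for any joint measurement,}
\begin{equation}\label{sep}
\sigma_N^2\ge\frac{2CN^2}{E^2}.
\end{equation}
For $m_i=0$ equality is attained. Prepare each RF in the dilation of $f_A$ with energy $E/N$, read each one separately, and subtract the readings. For $N=2$ the unentangled optimum is $8C\approx157.2$ in units of $E^{-2}$, against $10\pi^2\approx98.7$ in (\ref{sum}).

Finally let $\rho$ be arbitrary. Take for $\nu$ the distribution of $(q+r_1,\dots,q+r_N)$. Here $q$ has the density $f_A^2$, dilated to mean energy $\delta$. The vector $(r_1,\dots,r_N)$ is independent of $q$ and has a density on $S_0^N$ of total energy at most $\delta'$. Write $\mathbf q=(q,\dots,q)$, and let $w$ be the convolution of $\mu$ with the density of the $r_i$. For a common shift $\mathbf h=(h,\dots,h)$,
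$$
f(p+\mathbf h)^2=\int f_A(q+h)^2\,w(p-\mathbf q)\,dq .
$$
Apply the triangle inequality in $L^2(w(p-\mathbf q)\,dq)$ and integrate over $p$. This gives $\|f(\cdot+\mathbf h)-f\|\le\|f_A(\cdot+h)-f_A\|$, and so
$$
\Big\|\sum_i\nabla_if\Big\|^2\le\|\nabla f_A\|^2=\frac C{\delta^2}.
$$
Together with (\ref{pairs}) this shows that $f\in H^1$ whenever $\sigma_N$ is finite.

Apply (\ref{scaled}) in the variable $p_i$, integrate over the other momenta and then minimise over $s$. We get $\|\nabla_if\|^2\ge C/\bar e_i^{\,2}$, where the mean energies under $f^2$ satisfy $\sum\bar e_i\le E+N\delta+\delta'$. The right side of (\ref{pairs}) equals
$$
N\sum_i\|\nabla_if\|^2-\Big\|\sum_i\nabla_if\Big\|^2
\ge\frac{CN^4}{(E+N\delta+\delta')^2}-\frac C{\delta^2}.
$$
Let $\delta'\to0$ and choose $\delta=E/(N^{5/3}-N)$. The last expression becomes $CN^4(1-N^{-2/3})^3/E^2$. Thus {\em for all states}
\begin{equation}\label{many}
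\sigma_N^2\ge\frac{2CN^2}{E^2}\,\big(1-N^{-2/3}\big)^3 .
\end{equation}
Comparison with (\ref{sep}) shows that the optimum for massless RF is $2CN^2E^{-2}(1+O(N^{-2/3}))$, with or without entanglement.

\section{Concluding Remarks}

The transformation between RF of finite energy is always smeared, as Mayburov argued, and (\ref{bound}) gives the least possible smearing. It depends only on the rest masses and the mean energy, and it need not increase with time. The trade-off between space and time has a kinematical origin. Energy spent on the relative momentum of the two RF shortens the interval of energies which they can share between their clocks.

The lower bounds use only translation symmetry and the spectrum condition. The claims of sharpness have a narrower scope. They concern RF at relative rest with parallel axes, and they treat every invariant POVM as measurable. Covariant event observables are not local observables of a field theory (Giannitrapani, 1998), and we have not constructed an apparatus for them. We have also placed no limit on the size of the RF, and gravity is absent throughout.

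Two problems remain open. One is the optimum for RF with a large unknown relative velocity. The other is the exact constant for entangled RF at finite $N>2$, which (\ref{sep}) and (\ref{many}) only bracket.

\end{document}
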